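\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbb R)}
\newcommand{\Hk}{\mathcal H(\kappa)}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title[A short proof of Forni's criterion]{A short proof of Forni's criterion \\ for the non-uniform hyperbolicity \\ of the Kontsevich--Zorich cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of G.~Forni's theorem that the Kontsevich--Zorich cocycle has no zero exponents for an $\SL$-invariant ergodic probability measure whose support contains an abelian differential with a Lagrangian foliation. The proof follows one positive harmonic function, a diagonal entry of the imaginary part of the period matrix, over a Teichm\"uller disk. It needs neither the formulas for sums of exponents nor the asymptotics of period matrices at the boundary of the moduli space, and it does not use the local product structure assumed in the original statement. The same argument characterizes the number of positive exponents of an arbitrary $\SL$-invariant ergodic probability measure.
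\end{abstract}

\maketitle

\section{Introduction}

M.~Kontsevich and A.~Zorich conjectured that the Lyapunov exponents of the Hodge bundle are non-zero and simple for the canonical measures on strata of abelian differentials (see \cite{K}). G.~Forni \cite{F1} proved that they are non-zero, and A.~Avila and M.~Viana \cite{AV} proved that they are simple. For other $\SL$-invariant measures zero exponents do occur (see \cite{FMZ}). In \cite{F2} Forni gave a condition which excludes them and which can be read off the cylinders of a single surface. The purpose of this paper is to give a short proof of that criterion.

\smallskip
Let $\Hk$ be a stratum of abelian differentials of unit area on a closed oriented surface $S$ of genus $g\geq 2$. The group $\SL$ acts on $\Hk$ through its linear action on the pair $(\re\omega,\im\omega)$. We write
$$
g_t=\begin{pmatrix} e^t&0\\0&e^{-t}\end{pmatrix},\qquad
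n_x=\begin{pmatrix} 1&x\\0&1\end{pmatrix}.
$$
The \emph{Kontsevich--Zorich cocycle} is the parallel transport of $H^1(S,\R)$, or equivalently of $H_1(S,\R)$, along the Teichm\"uller flow $\{g_t\}$. Its exponents with respect to an $\SL$-invariant ergodic probability measure $\mu$ are denoted by $\lambda_1\geq\dots\geq\lambda_{2g}$. The cocycle preserves the intersection form, so $\lambda_{2g+1-i}=-\lambda_i$.

\begin{definition}[\cite{F1}, \cite{F2}]
The vertical or horizontal foliation of an abelian differential is \emph{Lagrangian} if its regular leaves are all closed and their homology classes span a subspace of $H_1(S,\R)$ of dimension $g$. A measure on $\Hk$ is \emph{Lagrangian} if some differential in its support has a Lagrangian vertical or horizontal foliation.
\end{definition}

We prove the following form of the criterion.

\begin{theorem}
\label{thm:main}
Let $\mu$ be an $\SL$-invariant ergodic probability measure on $\Hk$. If $\mu$ is Lagrangian, then
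$$
1=\lambda_1>\lambda_2\geq\dots\geq\lambda_g>0>\lambda_{g+1}\geq\dots\geq\lambda_{2g-1}>\lambda_{2g}=-1\,.
$$
\end{theorem}

This is Theorem~2 of \cite{F2} with one hypothesis omitted, namely that $\mu$ has a local product structure. Without that hypothesis, Theorem~3 of \cite{F2} gives the positivity of about half of $\lambda_1,\dots,\lambda_g$. The hypothesis is now known to be automatic, by the measure classification of A.~Eskin and M.~Mirzakhani \cite{EM}. So the statement of Theorem~\ref{thm:main} is known. What is new is the proof, which does not use \cite{EM}.

The method also gives a sharp result for measures which are not Lagrangian. Let $|\cdot|_\omega$ be the Hodge norm on homology (see section~\ref{sec:periods}), and let
$$
\mathcal D(\omega):=\{\gamma\in H_1(S,\R)\ :\ |\gamma|_{g_t\omega}\to0\ \text{ as }\ t\to+\infty\}\,.
$$

\begin{theorem}
\label{thm:general}
For every $\SL$-invariant ergodic probability measure $\mu$ on $\Hk$, the number of strictly positive exponents is equal to
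$$
\max\{\dim\mathcal D(\omega)\ :\ \omega\in\supp\mu\}\,.
$$
In particular, $\lambda_k>0$ if some $\omega\in\supp\mu$ has $k$ parallel cylinders whose waist curves are linearly independent in homology.
\end{theorem}

The last assertion contains Theorem~4 of \cite{F2}, which is stated there without a detailed proof.

\smallskip
The proof of Theorem~\ref{thm:main} runs as follows. Each symplectic basis of $H_1(S,\R)$ gives a period matrix $\Pi$, and $h=\im\Pi_{gg}$ is a positive harmonic function on every Teichm\"uller disk. Let $\Psi(\omega)$ be the minimum, over all bases, of the energy of $\log h$ along the unit geodesic segment starting at $\omega$. This function is continuous, because the minimum can be taken over a compact set of bases. It is positive at a Lagrangian differential, by Cauchy--Schwarz in the cylinders and a dimension count. Finally, integrating the identity $\Delta(-\log h)=|\nabla\log h|^2$ over a rectangle gives
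$$
\lambda_g\geq\frac14\int\Psi\,d\mu\,.
$$

The proof in \cite{F2} has four ingredients which are absent here. They are the formulas for the sums of exponents; a transversality lemma for the unstable bundle, based on the Nevo--Stein ergodic theorem; a density point argument, based on the product structure; and the asymptotics of the period matrix and of its derivative near nodal curves. Taking the minimum over \emph{all} bases makes it unnecessary to know the position of the unstable bundle near the Lagrangian differential.

Several ideas come from earlier work. The use of the Laplacian of logarithms of Hodge norms on Teichm\"uller disks is due to Kontsevich \cite{K} and Forni \cite{F1}; see also \cite{FMZ}. The inequality $\lambda_2<1$ is Corollary~2.2 of \cite{F1}, and we include a version of its proof for completeness. The work closest to ours, apart from \cite{F2}, is that of S.~Filip \cite{Fi}, who determines the number of zero exponents from the monodromy, relying on \cite{EM} and on Forni's formulas. He shows that the flow preserves the Hodge structure induced on the neutral quotient of the Oseledets filtration, and he plays this against the contraction of vectors by a split torus of the monodromy group. Lemma~\ref{lem:positive} below uses the same mechanism, with a Teichm\"uller ray in place of the torus. The relation between the mean decay of a positive harmonic function and the energy of its logarithm is familiar from the entropy theory of harmonic measures \cite{Ka}. Kotani's theory \cite{Ko} makes a similar use of Herglotz functions to study zero exponents.

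\smallskip
In section~\ref{sec:periods} we list the classical facts that we use, prove the spectral gap and define $\Psi$. Section~\ref{sec:lagrangian} shows that $\Psi$ is positive at Lagrangian differentials. Section~\ref{sec:nuh} contains the lower bound for $\lambda_g$ and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:general} is proved in section~\ref{sec:applications}.

\section{Formulas for the periods}
\label{sec:periods}

From now on $\mu$ is an $\SL$-invariant ergodic probability measure on $\Hk$. We work with marked differentials, so that the Riemann surfaces $S_\omega$ all have the same homology. Functions invariant under the mapping class group are regarded as functions on $\Hk$.

For a holomorphic $1$-form $\theta$ on $S_\omega$ put $\|\theta\|^2=\frac i2\int_S\theta\wedge\bar\theta$. Each $c\in H^1(S,\R)$ is the class of $\re\theta$ for a unique $\theta$, and its \emph{Hodge norm} is $\|c\|_\omega=\|\theta\|$. Poincar\'e duality identifies this norm with the dual norm on $H_1(S,\R)$,
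\begin{equation}
\label{eq:dual}
|\gamma|_\omega=\max\Big\{\Big|\int_\gamma\theta\Big|\ :\ \theta\text{ holomorphic on }S_\omega,\ \|\theta\|=1\Big\}\,.
\end{equation}
Hence intersection numbers satisfy $|\gamma\cdot\gamma'|\leq|\gamma|_\omega|\gamma'|_\omega$. In particular, a subspace whose vectors all tend to zero along a Teichm\"uller ray is isotropic.

We use the following classical results.

\smallskip
(A) \emph{Period matrices} (Riemann, Ahlfors, Rauch; see \cite[Ch.~III]{FK}, \cite{Ah}, \cite[App.~A]{IT}). Let $\B=(a_1,\dots,a_g,b_1,\dots,b_g)$ be a symplectic basis of $H_1(S,\R)$. On each marked Riemann surface there are unique holomorphic forms $\theta_1,\dots,\theta_g$ with $\int_{a_j}\theta_i=\delta_{ij}$. The matrix $\Pi_{ij}=\int_{b_j}\theta_i$ is symmetric, satisfies $\im\Pi_{ij}=\frac i2\int_S\theta_i\wedge\bar\theta_j$, and is a holomorphic function on Teichm\"uller space. This is usually stated for integral bases. The real case follows, with joint continuity in $\B$ and the surface, because a change of basis acts on $\Pi$ by the corresponding automorphism of the Siegel half-space.

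\smallskip
(B) \emph{Teichm\"uller disks} (see \cite{IT}). For $z=x+ie^{-2t}$, the Riemann surface of the differential
$$
g_tn_x\omega=e^t(\re\omega+z\im\omega)
$$
has Beltrami differential $\frac{1+iz}{1-iz}\,\frac{\bar\omega}{\omega}$ on $S_\omega$. As a point of Teichm\"uller space it is holomorphic in $z$ on the upper half-plane, and continuous in $(\omega,z)$.

\smallskip
(C) \emph{Ergodic theorems.} The measure $\mu$ is ergodic for $\{g_t\}$ by Moore's theorem \cite{Mo}, so Birkhoff averages of a bounded function converge almost everywhere to its integral. By Oseledets' theorem \cite{Os}, for almost every $\omega$ there is a splitting $H_1(S,\R)=\bigoplus_\lambda E_\lambda(\omega)$, where $\dim E_\lambda$ is the multiplicity of the exponent $\lambda$, such that
$$
\lim_{t\to\pm\infty}\frac1t\log|\gamma|_{g_t\omega}=\lambda\qquad\text{for all }\gamma\in E_\lambda(\omega)\setminus\{0\}\,.
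$$
The integrability required for this theorem is given by part (a) of the next lemma.

\begin{lemma}
\label{lem:gap}
{\rm (a)} For all $A\in\SL$ we have $|\gamma|_{A\omega}\leq\|A\|\,|\gamma|_\omega$.

{\rm (b)} The exponents satisfy $1=\lambda_1>\lambda_2$.
\end{lemma}

\begin{proof}
We work in cohomology. Let $c=[\re\theta]\neq0$ and write $\theta=(P-iQ)\,\omega$ with $P$ and $Q$ real, so that $\re\theta=P\re\omega+Q\im\omega$. The harmonic form has the least $L^2$ norm among the closed square-integrable representatives of a class, and this set of representatives is the same for $S_\omega$ and $S_{g_t\omega}$. Thus, integrating against the area form of $\omega$,
\begin{equation}
\label{eq:dirichlet}
\|c\|^2_{g_t\omega}\leq\int_S\big(e^{-2t}P^2+e^{2t}Q^2\big)\,,\quad\text{with equality at }t=0\,.
\end{equation}
So $\|c\|_{g_t\omega}\leq e^{|t|}\|c\|_\omega$. Rotations do not change the Riemann surface, and (a) follows by the Cartan decomposition.

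Both sides of \eqref{eq:dirichlet} are smooth in $t$, so their derivatives agree at $t=0$:
$$
\frac{d}{dt}\Big|_{t=0}\log\|c\|_{g_t\omega}=\frac{\int_S(Q^2-P^2)}{\int_S(Q^2+P^2)}\,.
$$
This ratio is less than $1$ unless $P\equiv0$. In that case the meromorphic function $\theta/\omega$ is purely imaginary, hence constant, and $c\in\R[\im\omega]$. The plane spanned by $[\re\omega]$ and $[\im\omega]$ is invariant and symplectic, and it carries the exponents $-1$ and $1$. On the unit sphere of its symplectic complement, which is also invariant, the ratio has a maximum $\Lambda(\omega)<1$. By Birkhoff's theorem the exponents of the complement are at most $\int\Lambda\,d\mu<1$.
\end{proof}

For a symplectic basis $\B$ of $H_1(S,\R)$ we set
$$
h_\B(\omega):=\im\Pi_{gg}(S_\omega)=\|\theta_g\|^2\,.
$$
By (A) and (B), $h_\B(g_tn_x\omega)$ is a \emph{positive harmonic function} of $z=x+ie^{-2t}$. Define
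\begin{equation}
\label{eq:Psi}
\Psi(\omega):=\inf_\B\int_0^1\Big(\frac d{dt}\log h_\B(g_t\omega)\Big)^2dt\,.
\end{equation}
The mapping class group permutes the bases, so $\Psi$ is a function on $\Hk$.

\begin{lemma}
\label{lem:continuous}
The infimum in \eqref{eq:Psi} is attained, and $\Psi$ is continuous.
\end{lemma}

\begin{proof}
The flag $\langle a_1,\dots,a_{g-1}\rangle\subset\langle a_1,\dots,a_g\rangle$ determines $\theta_g$ up to a real factor which does not depend on the Riemann surface. Hence the integral in \eqref{eq:Psi} depends on $\B$ only through this flag. Fix the Hodge inner product of one Riemann surface. Every flag comes from an orthonormal symplectic basis: choose orthonormal $a_i$ adapted to the flag, and obtain the $b_i$ from them by the Hodge star operator. So $\B$ may be restricted to the compact set of orthonormal symplectic bases.

The function $h_\B(g_tn_x\omega)$ is continuous in $(\B,\omega,z)$ and harmonic in $z$. By Poisson's formula its gradient in $z$ is also continuous in $(\B,\omega,z)$. Thus the integral is continuous in $(\B,\omega)$, and the lemma follows.
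\end{proof}

\section{Lagrangian differentials}
\label{sec:lagrangian}

The only information that we need about degenerating surfaces is the length--area inequality.

\begin{lemma}
\label{lem:cylinder}
The waist curve $\gamma$ of any vertical cylinder of $\omega$ belongs to $\mathcal D(\omega)$.
\end{lemma}

\begin{proof}
Let the cylinder have circumference $\ell$ and width $w$, and let $\theta=f\omega$ be holomorphic. On each closed leaf of the cylinder, Cauchy--Schwarz gives $|\int_\gamma\theta|^2\leq\ell\int|f|^2\,ds$, where $s$ is arc length. Averaging over the leaves, we get $|\int_\gamma\theta|^2\leq(\ell/w)\|\theta\|^2$, that is, $|\gamma|^2_\omega\leq\ell/w$. For $g_t\omega$ the ratio $\ell/w$ is multiplied by $e^{-2t}$.
\end{proof}

\begin{lemma}
\label{lem:positive}
If the vertical foliation of $\omega$ is Lagrangian, then $\Psi(\omega)>0$.
\end{lemma}

\begin{proof}
Suppose that $\Psi(\omega)=0$. By Lemma~\ref{lem:continuous} there is a basis $\B$ for which $h_\B(g_t\omega)$ is constant for $t\in[0,1]$. Harmonic functions are real analytic, so it is equal to a constant $h_0>0$ for all $t$.

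Let $E=\langle a_1,\dots,a_{g-1}\rangle$ and $L=\mathcal D(\omega)$. The space $L$ is isotropic, and $\dim L>\dim E$ by Lemma~\ref{lem:cylinder}. The intersection form defines a linear map from $L$ to the dual of $E/(E\cap L)$. Its kernel is $L\cap E^\perp$, where $E^\perp$ is the symplectic orthogonal of $E$. Hence
\begin{equation}
\label{eq:count}
\dim(L\cap E^\perp)\geq\dim L-\dim E+\dim(L\cap E)>\dim(L\cap E)\,.
\end{equation}
So $L$ contains a class $\gamma\in E^\perp\setminus E$, that is, a class
$$
\gamma=e+p\,a_g+q\,b_g\,,\qquad e\in E\,,\quad(p,q)\in\R^2\setminus\{0\}\,.
$$
On the surface $S_{g_t\omega}$ we have, by \eqref{eq:dual},
$$
|p+q\,\Pi_{gg}|=\Big|\int_\gamma\theta_g\Big|\leq h_0^{1/2}\,|\gamma|_{g_t\omega}\longrightarrow0\qquad\text{as }t\to+\infty\,.
$$
The imaginary part of $p+q\,\Pi_{gg}$ is the constant $qh_0$. Therefore $q=0$, and then $p=0$, a contradiction.
\end{proof}

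\section{Non-uniform hyperbolicity}
\label{sec:nuh}

We begin with a fact about harmonic functions. A dot denotes $\partial/\partial t$.

\begin{lemma}
\label{lem:harmonic}
Let $h$ be a positive harmonic function on the upper half-plane, and let $u(x,t)=-\log h(x+ie^{-2t})$. Then $|\dot u|\leq2$ and
$$
\int_0^1\Big(\liminf_{T\to+\infty}\frac1T\int_0^T(\dot u^2-2\dot u)\,dt\Big)dx\leq0\,.
$$
\end{lemma}

\begin{proof}
Harnack's inequality $|\nabla h(z)|\leq h(z)/\im z$ gives $|\dot u|\leq2$ and $|\partial_xu|\leq e^{2t}$. In the coordinates $(x,t)$, the identity $\Delta(-\log h)=|\nabla\log h|^2$ reads
\begin{equation}
\label{eq:pde}
\ddot u+2\dot u+4e^{-4t}\partial_x^2u=\dot u^2+4e^{-4t}(\partial_xu)^2\,.
\end{equation}
Thus $\dot u^2-2\dot u\leq\ddot u+4e^{-4t}\partial_x^2u$. Integrating over $[0,1]\times[0,T]$ and using the two gradient bounds on the boundary, we obtain
$$
\int_0^1\!\!\int_0^T(\dot u^2-2\dot u)\,dt\,dx\leq4+\int_0^T8e^{-2t}\,dt\leq8\,.
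$$
Divide by $T$ and apply Fatou's lemma, which is allowed since $\dot u^2-2\dot u\geq-1$.
\end{proof}

In particular $0\leq\Psi\leq4$.

\begin{lemma}
\label{lem:bound}
We have $\displaystyle\int_{\Hk}\Psi\,d\mu\leq4\lambda_g$.
\end{lemma}

\begin{proof}
Call a differential \emph{generic} if the conclusions of Oseledets' theorem and of Birkhoff's theorem for $\Psi$ hold at it. Since $\mu$ is invariant under $\{n_x\}$, Fubini's theorem provides a generic $\omega$ such that $n_x\omega$ is generic for almost every $x\in[0,1]$.

At a generic point write $H_1(S,\R)=G\oplus F$, where $G$ is the sum of the $E_\lambda$ with $\lambda>\lambda_g$ and $F$ is the sum of the others. Then $\dim G\leq g-1$ and
$$
G(\omega)=\Big\{\gamma\ :\ \limsup_{t\to+\infty}\frac1t\log|\gamma|_{g_{-t}\omega}<-\lambda_g\Big\}\,.
$$
As $\lambda_g\geq0$, this space is isotropic. Moreover $g_{-t}n_x=n_{xe^{-2t}}\,g_{-t}$, so Lemma~\ref{lem:gap}(a) shows that $G(n_x\omega)=G(\omega)$ whenever $n_x\omega$ is generic. Choose a symplectic basis $\B$ with $G(\omega)\subset\langle a_1,\dots,a_{g-1}\rangle$, and put
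$$
u(x,t)=-\log h_\B(g_tn_x\omega)\,.
$$

Fix $x$ such that $n_x\omega$ is generic. Let $\gamma\in F(n_x\omega)$ be the projection of $a_g$ along $G(\omega)$. On every Riemann surface the periods of $\theta_g$ vanish on $G(\omega)$, so $\int_\gamma\theta_g=1$. By \eqref{eq:dual}, $1\leq|\gamma|^2_{g_tn_x\omega}\,h_\B(g_tn_x\omega)$, that is, $u(x,t)\leq2\log|\gamma|_{g_tn_x\omega}$. Since $\gamma\in F(n_x\omega)$, we conclude that
\begin{equation}
\label{eq:drift}
\limsup_{T\to+\infty}\frac1T\int_0^T\dot u\,dt=\limsup_{T\to+\infty}\frac{u(x,T)}T\leq2\lambda_g\,.
\end{equation}
On the other hand, $\Psi(g_sn_x\omega)\leq\int_s^{s+1}\dot u^2\,dt$ by the definition of $\Psi$. Integration over $s\in[0,T-1]$ gives
\begin{equation}
\label{eq:energy}
\liminf_{T\to+\infty}\frac1T\int_0^T\dot u^2\,dt\geq\lim_{T\to+\infty}\frac1T\int_0^{T-1}\Psi(g_sn_x\omega)\,ds=\int\Psi\,d\mu\,.
\end{equation}
The inequalities \eqref{eq:drift} and \eqref{eq:energy} hold for almost every $x\in[0,1]$. Hence Lemma~\ref{lem:harmonic} yields $\int\Psi\,d\mu-4\lambda_g\leq0$.
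\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The support of $\mu$ is invariant under rotations, so it contains a differential $\omega_0$ whose vertical foliation is Lagrangian. The function $\Psi\geq0$ is continuous by Lemma~\ref{lem:continuous}, and $\Psi(\omega_0)>0$ by Lemma~\ref{lem:positive}. Thus $\int\Psi\,d\mu>0$, and $\lambda_g>0$ by Lemma~\ref{lem:bound}. The remaining inequalities follow from Lemma~\ref{lem:gap}(b) and the symmetry of the spectrum.
\end{proof}

\section{Further applications}
\label{sec:applications}

To treat an intermediate exponent, we replace the entry $\im\Pi_{gg}$ by a block of $\im\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Almost every $\omega$ lies in $\supp\mu$ and has $E_\lambda(\omega)\subset\mathcal D(\omega)$ for all $\lambda<0$. So the maximum in the statement is at least the number of positive exponents. Conversely, let $\omega_0\in\supp\mu$ and $k=\dim\mathcal D(\omega_0)\geq1$. Since $\mathcal D(\omega_0)$ is isotropic, $k\leq g$. We must show that $\lambda_k>0$.

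Put $m=g-k+1$. For a symplectic basis $\B$, let
$$
E=\langle a_1,\dots,a_{k-1}\rangle\,,\qquad Y=(\im\Pi_{ij})_{k\leq i,j\leq g}\,.
$$
For $v\in\R^m$ let $\theta_v=\sum_{j\geq k}v_j\theta_j$, so that $v^{\mathsf T}Yv=\|\theta_v\|^2$. Along a Teichm\"uller orbit let $N=\tr\big((Y^{-1}\dot Y)^2\big)$. This is the squared Hilbert--Schmidt norm of the symmetric matrix $Y^{-1/2}\dot YY^{-1/2}$. Define
$$
\Psi_k(\omega)=\inf_\B\int_0^1N(g_t\omega)\,dt\,.
$$
A change of basis which preserves the flag $E\subset\langle a_1,\dots,a_g\rangle$ replaces $Y$ by $RYR^{\mathsf T}$, with $R$ a constant invertible real matrix, and so does not change $N$. As in Lemma~\ref{lem:continuous}, the infimum is therefore attained and $\Psi_k$ is continuous.

\smallskip
We first show that $\Psi_k(\omega_0)>0$. Otherwise, by analyticity, $Y(g_t\omega_0)$ is independent of $t$ for some $\B$. The count \eqref{eq:count}, with $L=\mathcal D(\omega_0)$, gives a class
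$$
\gamma=e+\sum_{j\geq k}(p_ja_j+q_jb_j)\in\mathcal D(\omega_0)\,,\qquad e\in E\,,\quad(p,q)\neq0\,.
$$
For $i\geq k$ the norm of $\theta_i$ is constant along the ray, so the period
$$
\int_\gamma\theta_i=p_i+\sum_{j\geq k}\Pi_{ij}q_j
$$
tends to zero. Taking imaginary parts gives $Yq=0$. Hence $q=0$ and then $p=0$, a contradiction.

\smallskip
Next we bound $\int\Psi_k\,d\mu$. On a Teichm\"uller disk let $u(x,t)=-\log\det Y$. Apply Harnack's inequality to the positive harmonic functions $v^{\mathsf T}Yv$, $v\neq0$. It bounds the operator norms of $Y^{-1/2}\dot YY^{-1/2}$ and $Y^{-1/2}(\partial_xY)Y^{-1/2}$ by $2$ and $e^{2t}$ respectively. Thus $N\leq4m$, $|\dot u|\leq2m$ and $|\partial_xu|\leq me^{2t}$. Since $Y$ is harmonic, \eqref{eq:pde} becomes
$$
\ddot u+2\dot u+4e^{-4t}\partial_x^2u=N+4e^{-4t}\tr\big((Y^{-1}\partial_xY)^2\big)\geq N\,.
$$
The integral of $N-2\dot u\geq-4m$ over $[0,1]\times[0,T]$ is then at most $8m$, and Fatou's lemma gives
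\begin{equation}
\label{eq:matrix}
\int_0^1\Big(\liminf_{T\to+\infty}\frac1T\int_0^T(N-2\dot u)\,dt\Big)dx\leq0\,.
\end{equation}

Choose $\omega$, $G$ and $F$ as in the proof of Lemma~\ref{lem:bound}, with $\Psi_k$ and $\lambda_k$ in place of $\Psi$ and $\lambda_g$. Now $G(\omega)$ is isotropic of dimension at most $k-1$, so we can choose $\B$ with $G(\omega)\subset E$. Let $n_x\omega$ be generic, and for $j\geq k$ let $\gamma_j\in F(n_x\omega)$ be the projection of $a_j$ along $G(\omega)$. Then $\int_{\gamma_j}\theta_v=v_j$, so that at the point $g_tn_x\omega$
$$
\sum_{j\geq k}v_j^2\leq(v^{\mathsf T}Yv)\sum_{j\geq k}|\gamma_j|^2\qquad\text{for all }v\in\R^m\,.
$$
It follows that $u\leq m\log\sum_j|\gamma_j|^2$, whence $\limsup_{T\to+\infty}u(x,T)/T\leq2m\lambda_k$. As in \eqref{eq:energy}, the lower limit of the time averages of $N$ is at least $\int\Psi_k\,d\mu$. By \eqref{eq:matrix},
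$$
4m\lambda_k\geq\int\Psi_k\,d\mu\,.
$$
The right-hand side is positive, since $\Psi_k\geq0$ is continuous and positive at $\omega_0\in\supp\mu$.

\smallskip
For the assertion on cylinders, rotate them to the vertical direction and apply Lemma~\ref{lem:cylinder}.
\end{proof}

Theorem~\ref{thm:general} expresses the number of positive exponents in terms of the support alone. This has an immediate consequence.

\begin{corollary}
Let $\nu$ and $\mu$ be $\SL$-invariant ergodic probability measures on $\Hk$ with $\supp\nu\subset\supp\mu$. Then $\mu$ has at least as many positive exponents as $\nu$. In particular, if the cocycle is non-uniformly hyperbolic for $\nu$, it is so for $\mu$.
\end{corollary}

The Lagrangian condition is verified in \cite[\S6]{F2} for algebraically primitive Veech surfaces, for Prym eigenforms in genus $2$, $3$ and $4$, and for the canonical measures on connected components of strata. Theorem~\ref{thm:main} therefore recovers non-uniform hyperbolicity in each of these cases.

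\end{document}
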